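\documentclass[10pt]{article}
\usepackage[nohead,margin=1.0in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Inverse Coefficient Problem for One-Dimensional Fractional Diffusion\\ with Unknown Excitation and Data on Disjoint Sets in Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
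\maketitle

\begin{abstract}
We study a one-dimensional time-fractional diffusion equation of order $\alpha\in(0,1)\cup(1,2)$ whose boundary flux is sampled at infinitely many times after the boundary excitation has stopped. The order, the interval, the density, the potential, the boundary condition at the far end, the initial data, a stationary source and the excitation itself are all unknown. For $\alpha\neq\frac12,\frac32$, we prove that the samples determine all of them, up to a Liouville transformation and the addition of an equilibrium with zero flux. Neither ambiguity can be removed. The restriction on the order is sharp: for $\alpha=\frac12$ or $\frac32$, any two media produce the same flux under suitable smooth excitations. At these two orders, uniqueness is restored for non-negative operators if the excitation is known, or if it has one sign and there are no interior data. The proofs use the monodromy of the Laplace transform, the Herglotz property of the Weyl function and Kre\u{\i}n's theorem on strings.
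\end{abstract}

\section{Introduction}
This paper treats an inverse coefficient problem for fractional diffusion in which the excitation is not known. We call $\cM=(\ell,\rho,q,\beta)$ a \emph{medium} if $\ell\in(0,\infty)$, $\rho,q\in L^1(0,\ell)$ are real valued, $\rho>0$ a.e., and $\beta\in[0,\pi)$. We write $\cB v=v(\ell)\cos\beta+v'(\ell)\sin\beta$ and $L^2_\rho=L^2(0,\ell;\rho\dd x)$. For $\alpha\in(0,1)\cup(1,2)$, consider the initial boundary value problem
\begin{equation}\label{eq1}
\begin{cases}
\rho\,\partial_t^\alpha u-\partial_x^2u+qu=\rho f, & \mbox{in }(0,\ell)\times(0,\infty),\\
u(0,t)=g(t),\quad \cB u(\cdot,t)=0, & t>0,\\
u(\cdot,0)=a,\quad\mbox{and }\ \partial_tu(\cdot,0)=b\ \mbox{ if }\alpha>1.
\end{cases}
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative,
$$\partial_t^\alpha u(t)=\frac1{\Gamma(n-\alpha)}\int_0^t(t-s)^{n-\alpha-1}u^{(n)}(s)\dd s,\qquad n=\lceil\alpha\rceil.$$
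The functions $a,b,f\in L^2_\rho$ are real valued, and we put $b=0$ if $\alpha<1$. The excitation $g\in L^1(0,\infty)$ is real valued and vanishes on $(T_0,\infty)$, where $T_0>0$ is fixed throughout. We call $\Sigma=(\alpha,\cM,g,a,b,f)$ a \emph{system}. The model describes subdiffusion for $\alpha<1$ and diffusion waves for $\alpha>1$; see \cite{Jin,MJCB} for its derivation and applications.

Proposition \ref{pp2} shows that the flux $h(t)=\partial_xu(0,t)$ is analytic on $(T_0,\infty)$. Fix a set of measurement times
\begin{equation}\label{S}
S\subset(T_0,\infty),\qquad S\mbox{ infinite},\qquad \inf S>T_0.
\end{equation}
The inverse problem is to determine the whole system $\Sigma$ from $h|_S$. In particular, nothing is recorded while the excitation acts.

For a known excitation and overlapping data, the potential was recovered in \cite{RY}, and further parameters in \cite{JY}. Jin and Zhou \cite{JZ} allowed an unknown initial value and source by designing the excitation. Kian \cite{Kian} treated data on disjoint sets in time in higher dimensions, again with a special excitation. The starting point of the present paper is the work of Cen, Jin, Kian, Soccorsi, Zarouf and Zhou \cite{CJKSZZ}. Their main theorem determines $(\alpha,\ell,\rho,q)$ from $h$ on a convergent sequence of times. It assumes that $g\in W^{1,1}$ is known, $\alpha<1$, $\rho$ is piecewise constant, $q$ is bounded and non-negative, $\beta=0$ and $a=f=0$.

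Unknown time-dependent inputs have mostly been studied for a given elliptic operator. Janno and Kian \cite{JK} recovered a source $\sigma(t)f(x)$ from a posteriori boundary data when $\alpha$ is irrational. Irrationality is also assumed in the later results on general sources \cite{Janno26}, on sparse data with unknown $\sigma$ \cite{CJKL}, and on the joint recovery of $\alpha$ and $\sigma$ with an unknown initial value \cite{AY}. Janno \cite{Janno24} recovered an unknown history together with the operator, using a second, known excitation. The closest result with unknown input and unknown coefficients is due to Deng, Feizmohammadi, Jin and Kian \cite{DFJK}. They recover $\sigma(t)f(x)$ and a coefficient from the boundary flux, provided that the order is known and irrational and the potential is known on more than half of the interval. These works concern time-dependent interior sources, so they are not special cases of ours. For a boundary excitation, we show that no part of the medium needs to be known and that only two fractional orders have to be excluded.

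Section \ref{sec:main} states and discusses the results. Section \ref{sec:prelim} deals with the direct problem, and Section \ref{sec:proof} contains the proofs. The examples in Section \ref{sec:ex} show the role of the hypotheses.

\section{Main results and discussions}\label{sec:main}
We first describe the changes of a system that cannot be detected. Objects attached to a system $\Sigma_j$ carry the index $j$. Let $\eta\in W^{3,1}(0,\ell_1)$ be a bijection of $[0,\ell_1]$ onto $[0,\ell_2]$ with $\eta'>0$ on $[0,\ell_1]$, and set
$$\kappa=(\eta')^{-1/2},\qquad \cL v=\kappa(0)\,\kappa\cdot(v\circ\eta).$$
We say that $\eta$ is a \emph{Liouville transformation between $\cM_1$ and $\cM_2$} if
\begin{equation}\label{Liou}
\rho_1=(\eta')^2\rho_2\circ\eta,\qquad q_1=(\eta')^2q_2\circ\eta+\frac{\kappa''}{\kappa},
\end{equation}
and $\cB_1\cL v=0$ is equivalent to $\cB_2v=0$ for $v\in W^{2,1}(0,\ell_2)$. Direct differentiation then gives, for $z\in\C$,
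\begin{equation}\label{conj}
\begin{gathered}
(-\partial_x^2+q_1+z\rho_1)\cL v=\kappa(0)\kappa^{-3}\big[(-\partial_x^2+q_2+z\rho_2)v\big]\circ\eta,\\
\cL v(0)=v(0)/\eta'(0),\qquad (\cL v)'(0)=v'(0)+\kappa(0)\kappa'(0)v(0).
\end{gathered}
\end{equation}
Hence $\cL u_2$ solves \eqref{eq1} in the medium $\cM_1$, with order $\alpha_2$ and data $(g_2/\eta'(0),\cL a_2,\cL b_2,\cL f_2)$. Its flux is $h_2+\kappa(0)\kappa'(0)g_2$, which equals $h_2$ on $(T_0,\infty)$.

Let $A=\rho^{-1}(-\partial_x^2+q)$ be the self-adjoint operator in $L^2_\rho$ with domain
$$D(A)=\{v\in W^{2,1}(0,\ell):\ v(0)=\cB v=0,\ Av\in L^2_\rho\}.$$

\begin{defn}\label{d1}
Two systems $\Sigma_1$ and $\Sigma_2$ are \emph{equivalent} if $\alpha_1=\alpha_2$ and there is a Liouville transformation $\eta$ between $\cM_1$ and $\cM_2$ such that $g_2=\eta'(0)g_1$, $b_1=\cL b_2$, and $v_0=a_1-\cL a_2$ satisfies
$$v_0\in D(A_1),\qquad A_1v_0=f_1-\cL f_2,\qquad v_0'(0)=0.$$
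\end{defn}

In this situation $u_1-\cL u_2=v_0$ is an equilibrium with zero flux, so $h_1=h_2$ on $(T_0,\infty)$. If $f_1=f_2=0$, then $v_0$ solves a homogeneous equation with zero Cauchy data, and thus $v_0=0$. The main theorem says that there is no other ambiguity.

\begin{theorem}\label{t1}
Let $\Sigma_1,\Sigma_2$ be systems with $g_1,g_2\not\equiv0$, and let $S$ satisfy \eqref{S}. Assume that at least one of $\alpha_1,\alpha_2$ lies outside $\{\frac12,\frac32\}$. Then
$$h_1=h_2\ \mbox{ on }S\quad\Longleftrightarrow\quad \Sigma_1\mbox{ and }\Sigma_2\mbox{ are equivalent}.$$
\end{theorem}

The second theorem concerns the two remaining orders.

\begin{theorem}\label{t2}
Let $\alpha_1,\alpha_2\in\{\frac12,\frac32\}$.
\begin{itemize}
\item[{\rm(i)}] For any two media $\cM_1,\cM_2$, there are nonzero real $g_1,g_2\in C^\infty(\R)$, supported in $[0,T_0]$, such that the systems $(\alpha_j,\cM_j,g_j,0,0,0)$ satisfy $h_1=h_2\not\equiv0$ on $(T_0,\infty)$.
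\item[{\rm(ii)}] Let $g_1,g_2\not\equiv0$ and $A_1,A_2\geq0$, and let $S$ satisfy \eqref{S}. The conclusion of Theorem \ref{t1} holds under either of the following conditions:

{\rm(A)} $g_1=g_2$;

{\rm(B)} neither $g_1$ nor $g_2$ changes sign, and $a_j=b_j=f_j=0$ for $j=1,2$.
\end{itemize}
\end{theorem}

Modest prior information removes the Liouville transformation.

\begin{corollary}\label{c1}
Under the hypotheses of Theorem \ref{t1} or Theorem \ref{t2}{\rm(ii)}, let $f_1=f_2=0$ and $h_1=h_2$ on $S$. Put $I=(0,\min(\ell_1,\ell_2))$. Then
$$(\alpha_1,\ell_1,\rho_1,q_1,\beta_1,g_1,a_1,b_1)=(\alpha_2,\ell_2,\rho_2,q_2,\beta_2,g_2,a_2,b_2)$$
in each of the following cases:
\begin{itemize}
\item[{\rm(a)}] $\rho_1=\rho_2$ on $I$;
\item[{\rm(b)}] each $\rho_j$ takes at most countably many values, and either $\ell_1=\ell_2$ or $\|g_1\|_{L^1}=\|g_2\|_{L^1}$;
\item[{\rm(c)}] $q_1=q_2\geq0$ on $I$, $\beta_1=\beta_2=\frac\pi2$ and $\|g_1\|_{L^1}=\|g_2\|_{L^1}$.
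\end{itemize}
\end{corollary}

The main theorem of \cite{CJKSZZ} (Theorem 2.1 there) is contained in case (b): take $g_1=g_2$, extended by zero, and $\alpha_j<1$, $q_j\geq0$, $\beta_j=0$, $a_j=0$. Their Theorem 2.2 is contained in cases (a) and (c). The chief gain is that the excitation is recovered instead of prescribed. For $\rho\equiv1$ and $f=0$, for instance, the samples determine $\alpha,\ell,q,\beta,g$ and the initial data without any normalization, as long as $\alpha\neq\frac12,\frac32$. Moreover, the coefficients need only be integrable, the potential in Theorem \ref{t1} may have any sign, and $S$ may be an arbitrarily sparse sequence tending to infinity.

Theorem \ref{t1} is optimal in three respects. The equivalence cannot be narrowed, since the theorem is a characterization. The two excluded orders cannot be admitted, by Theorem \ref{t2}(i). Finally, no finite set $S$ suffices (Example \ref{ex2}). We do not address stability or higher dimensions.

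The use of the jump of the Laplace transform across the negative axis comes from \cite{JK,CJKSZZ}, and a $2\times2$ determinant is used in \cite{JK} to separate the factors of a source. Large-time expansions were applied to a posteriori data in \cite{Yam,LSY}. That spectral data determine a Sturm--Liouville operator up to a Liouville transformation is known \cite{EGNT,Sini}; Proposition \ref{pp4} is a version suited to our data. Two further arguments are needed here. A comparison of growth rates separates the excitation from the interior data and identifies the order. The Herglotz property of the Weyl function then replaces irrationality: it suffices that the powers of $e^{2\pi i\alpha}$ meet every open half-plane bounded by a line through $0$, and this holds exactly when $2\alpha\notin\Z$.

\section{Analysis of the direct problem}\label{sec:prelim}
In this section we compute the Laplace transform of the flux and find what the samples on $S$ say about it.

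\subsection{Preliminaries}
Write $\langle v,w\rangle=\int_0^\ell vw\rho\dd x$, without complex conjugation. By regular Sturm--Liouville theory \cite[Chapters 4 and 10]{Zettl}, $A$ has simple eigenvalues $\lambda_1<\lambda_2<\cdots$ and an orthonormal basis of real eigenfunctions $\varphi_k$, and
\begin{equation}\label{weyl}
\lim_{k\to\infty}\frac{\lambda_k}{k^2}=\pi^2\Big(\int_0^\ell\sqrt\rho\dd x\Big)^{-2}.
\end{equation}
Since $\varphi_k(0)=0$, we have $w_k:=\varphi_k'(0)^2>0$. Let $\chi(\cdot,z)$ solve
\begin{equation}\label{ode}
-\chi''+(q+z\rho)\chi=0,
\end{equation}
with $\chi(\ell,z)=\sin\beta$ and $\chi'(\ell,z)=-\cos\beta$. It is entire in $z$. Gronwall's inequality for $(1+|z|^{1/2})|\chi|+|\chi'|$ gives
\begin{equation}\label{growth}
|\chi(x,z)|+|\chi'(x,z)|\leq Ce^{C|z|^{1/2}},\qquad x\in[0,\ell],\ z\in\C.
\end{equation}
The zeros of $\chi(0,\cdot)$ are the points $-\lambda_k$. Away from them, define the Weyl solution $\psi$, the Weyl function $m$ and, for $v\in L^2_\rho$, a function $U_v$ by
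$$\psi(x,z)=\frac{\chi(x,z)}{\chi(0,z)},\qquad m(z)=-\psi'(0,z),\qquad U_v(z)=\big((A+z)^{-1}v\big)'(0).$$

\begin{lem}\label{l1}
We have $\sum_kw_k/(1+\lambda_k^2)<\infty$, and
\begin{equation}\label{m}
m(z)-m(\zeta)=\sum_{k=1}^\infty w_k\Big(\frac1{\zeta+\lambda_k}-\frac1{z+\lambda_k}\Big),\qquad U_v(z)=\sum_{k=1}^\infty\frac{\varphi_k'(0)\langle v,\varphi_k\rangle}{z+\lambda_k}.
\end{equation}
Both $m$ and $U_v$ are quotients of entire functions bounded by $Ce^{C|z|^{1/2}}$.
\end{lem}
\begin{proof}
Green's formula on $(0,\ell)$ gives
$$\langle\psi(\cdot,z),\varphi_k\rangle=\frac{\varphi_k'(0)}{z+\lambda_k},\qquad m(z)-m(\zeta)=(z-\zeta)\langle\psi(\cdot,z),\psi(\cdot,\zeta)\rangle,\qquad U_v(z)=\langle v,\psi(\cdot,z)\rangle.$$
Parseval's identity yields the summability and \eqref{m}. The last assertion follows from \eqref{growth}.
\end{proof}

Thus the poles of $m$ are the points $-\lambda_k$, and they are simple with residues $-w_k$. Also $m'>0$ at all other real points, and $m$ has the Herglotz property
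\begin{equation}\label{herg}
\Im m(z)\cdot\Im z>0,\qquad z\in\C\setminus\R.
\end{equation}
If $|\omega|=1$ and $\omega\neq1$, then $-\omega\lambda_k$ is not a pole of $m$ for large $k$. Hence
\begin{equation}\label{noninv}
m(\omega z)\not\equiv m(z),\qquad |\omega|=1,\ \omega\neq1.
\end{equation}

\subsection{Well-posedness}
Since the data are rough, we define solutions through the Laplace transform in time, denoted by a hat.

\begin{defn}\label{d2}
A solution of \eqref{eq1} is a Laplace transformable distribution $u$ in $t$, supported in $[0,\infty)$ and with values in $W^{2,1}(0,\ell)$, such that for all large $\Re p$,
$$-\hat u''+(q+p^\alpha\rho)\hat u=\rho\,(p^{\alpha-1}a+p^{\alpha-2}b+p^{-1}f),\qquad \hat u(0,p)=\hat g(p),\qquad\cB\hat u=0.$$
\end{defn}

Every Laplace transformable weak solution is a solution in this sense. This includes the solutions in \cite{CJKSZZ}, once $g$ is extended by zero. Fix $\theta\in(\frac\pi2,\pi)$ with $\alpha\theta<\pi$, and write $r_-=\max(-r,0)$.

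\begin{proposition}\label{pp1}
Problem \eqref{eq1} has a unique solution. The Laplace transform of $h=\partial_xu(0,\cdot)$ is
\begin{equation}\label{H}
H(p)=-m(p^\alpha)\hat g(p)+p^{\alpha-1}U_a(p^\alpha)+p^{\alpha-2}U_b(p^\alpha)+p^{-1}U_f(p^\alpha).
\end{equation}
Moreover, $|H(p)|\leq C|p|^2e^{T_0(\Re p)_-}$ for $|\arg p|\leq\theta$ and large $|p|$.
\end{proposition}
\begin{proof}
Let $|\arg p|\leq\theta$ with $|p|$ large, and put $z=p^\alpha$. Then $|z+\lambda_k|\geq c(1+|\lambda_k|)$ for all $k$, with a constant $c>0$. So the boundary value problem in Definition \ref{d2} has the unique solution
$$\hat u=\hat g(p)\psi(\cdot,z)+(A+z)^{-1}(p^{\alpha-1}a+p^{\alpha-2}b+p^{-1}f),$$
and $(A+z)^{-1}:L^2_\rho\to D(A)$ is uniformly bounded. The embedding $D(A)\subset W^{2,1}(0,\ell)$ is continuous by the closed graph theorem. Since $\psi(\cdot,z)=\psi(\cdot,i)-(z-i)(A+z)^{-1}\psi(\cdot,i)$, we obtain
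$$\|\hat u\|_{W^{2,1}}\leq C|p|^2e^{T_0(\Re p)_-}.$$
Therefore $p^{-4}\hat u$ is the transform of a continuous function vanishing for $t<0$, and $u$ is its fourth derivative. Taking the $x$-derivative at $0$ gives \eqref{H} and the bound.
\end{proof}

\subsection{Time-analyticity}
Formula \eqref{H} defines a meromorphic function on the Riemann surface of $\log p$. In the sector $|\arg p|\leq\theta$, $p\neq0$, the number $p^\alpha$ is real only for $p>0$. So $H$ has finitely many poles $p_\nu$ there, all simple and positive. Let $r_\nu$ be their residues. Since $m$ and $U_v$ have at most a simple pole at $0$, there is $\varepsilon>0$, smaller than every $p_\nu$, such that
\begin{equation}\label{series}
H(p)=\sum_\gamma c_\gamma p^\gamma,\qquad 0<|p|\leq\varepsilon.
\end{equation}
The series converges absolutely for every value of $\arg p$. Its distinct exponents $\gamma$ belong to $\{n+k\alpha:\ n,k\in\Z,\ n\geq-2,\ k\geq-1\}$, so only finitely many lie below any given bound. Let $\mathcal C_\varepsilon$ be the boundary of $\{|p|>\varepsilon,\ |\arg p|<\theta\}$, oriented upwards.

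\begin{proposition}\label{pp2}
On $(T_0,\infty)$, the flux is the real analytic function
\begin{equation}\label{contour}
h(t)=\sum_\nu r_\nu e^{p_\nu t}+\frac1{2\pi i}\int_{\mathcal C_\varepsilon}e^{pt}H(p)\dd p.
\end{equation}
\end{proposition}
\begin{proof}
The flux is the fourth derivative of $\frac1{2\pi i}\int_{\Re p=r}e^{pt}p^{-4}H(p)\dd p$, with $r$ large. For $t>T_0$, the integrand is $O(|p|^{-2})$ as $|p|\to\infty$ with $\Re p\leq r$ and $|\arg p|\leq\theta$. We may therefore move the line to $\mathcal C_\varepsilon$, collecting the residues. On $\mathcal C_\varepsilon$ the integrand decays exponentially, locally uniformly for $t$ in a complex neighbourhood of $(T_0,\infty)$. This justifies differentiation under the integral and proves analyticity.
\end{proof}

\begin{proposition}\label{pp3}
Let $S$ satisfy \eqref{S}, and let two systems satisfy $h_1=h_2$ on $S$. Then the expansion of $H_1-H_2$ at $p=0$ contains only non-negative integer powers of $p$. In particular, the meromorphic function $s\mapsto(H_1-H_2)(e^s)$ on $\C$ has period $2\pi i$.
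\end{proposition}
\begin{proof}
Use the same $\theta$ and $\varepsilon$ for both systems. Then $h=h_1-h_2$ and $H=H_1-H_2$ satisfy \eqref{series} and \eqref{contour}. If $S$ is bounded, it accumulates in $(T_0,\infty)$, and $h$ vanishes on this half-line. So in every case $h$ has arbitrarily large zeros.

Suppose that $c_\gamma\neq0$ for some $\gamma\notin\{0,1,2,\ldots\}$, and take the smallest such $\gamma$. Write $H=P+c_\gamma p^\gamma+Q$, where $P$ is a polynomial and $Q=O(|p|^{\gamma'})$ for $|p|\leq\varepsilon$, with $\gamma'>\gamma$. The polynomial contributes nothing to the integral in \eqref{contour}. By Hankel's formula, the second term contributes $c_\gamma t^{-\gamma-1}/\Gamma(-\gamma)$, which is nonzero.

For the term $Q$, take $t$ large and replace $\mathcal C_\varepsilon$ by $\mathcal C_{1/t}$. The part with $|p|\leq\varepsilon$ contributes $O(t^{-\gamma'-1})$, by the substitution $p\mapsto p/t$. The rest is exponentially small. Hence
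$$h(t)=\sum_\nu r_\nu e^{p_\nu t}+\frac{c_\gamma}{\Gamma(-\gamma)}\,t^{-\gamma-1}(1+o(1)),\qquad t\to\infty.$$
Either the largest exponential with $r_\nu\neq0$ dominates, or there is none and the power dominates. Thus $h(t)\neq0$ for large $t$, a contradiction. Periodicity follows from \eqref{series} for $\Re s<\log\varepsilon$, and on all of $\C$ by analytic continuation.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}}\label{sec:proof}
We begin with a lemma on growth and with the inverse spectral result that we need. The proofs of the theorems and of the corollary follow.

\subsection{Two auxiliary results}
For $\sigma>0$, let $\mathcal E_\sigma$ be the ring of entire functions $\Phi$ such that
$$|\Phi(s)|\leq C\exp(Ce^{\sigma\Re s}),\qquad\Re s\geq0,$$
for some $C$. Let $\cF_\sigma$ be its field of quotients. This field increases with $\sigma$ and is invariant under $s\mapsto s\pm2\pi i$. It contains $e^{\gamma s}$ for every real $\gamma$. By Lemma \ref{l1}, the functions $m(e^{\alpha s})$ and $U_v(e^{\alpha s})$ belong to $\cF_{\alpha/2}$.

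\begin{lem}\label{l2}
Let $\Phi\in\cF_\sigma$ and $\Phi\not\equiv0$.
\begin{itemize}
\item[{\rm(i)}] If $\Phi(s)=\hat g(e^s)$ with $g\in L^1(0,T_0)$, then $\sigma\geq1$.
\item[{\rm(ii)}] Let $\alpha>0$ and $y\in\R$, and let $\lambda_k$ be the eigenvalues of a medium. If $\alpha^{-1}\log\lambda_k+iy$ is a zero or a pole of $\Phi$ for every large $k$, then $\sigma\geq\alpha/2$.
\end{itemize}
\end{lem}
\begin{proof}
We claim that the zeros and poles $s_n$ of $\Phi$ in a half-strip $\{\Re s\geq0,\ |\Im s|\leq Y\}$, counted with multiplicity, satisfy
\begin{equation}\label{bla}
\sum_ne^{-\tau\Re s_n}<\infty\qquad\mbox{for every }\tau>\sigma.
\end{equation}
It suffices to treat the zeros of a nonzero $\Phi\in\mathcal E_\sigma$ in a half-strip $|\Im s-y_0|\leq\pi/(4\tau)$. For large $C'$, the function
$$\zeta\mapsto\Phi(iy_0+\tau^{-1}\log\zeta)\exp(-C'\zeta^{\sigma/\tau})$$
is bounded and holomorphic in $\Re\zeta>1$, because $\sigma/\tau<1$. Its zeros satisfy the Blaschke condition $\sum_n(\Re\zeta_n-1)/(1+|\zeta_n-1|^2)<\infty$. For $\zeta_n=e^{\tau(s_n-iy_0)}$ we have $|\arg\zeta_n|\leq\pi/4$, so for large $|\zeta_n|$ the summand is at least a fixed multiple of $|\zeta_n|^{-1}=e^{-\tau\Re s_n}$. This proves \eqref{bla}.

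For (i), we use a theorem of Titchmarsh \cite{Tit}: if the convex hull of the support of $g\in L^1$ has length $d\in(0,\infty)$, then the number of zeros of $\hat g$ in $|p|\leq r$ is asymptotic to $dr/\pi$. So the series in \eqref{bla} diverges for $Y=\pi$ and $\tau=1$, whence $\sigma\geq1$. For (ii), the series diverges for $\tau=\alpha/2$, since $\sum\lambda_k^{-1/2}=\infty$ by \eqref{weyl}.
\end{proof}

We also use the following consequence of Hadamard's factorization theorem.
\begin{itemize}
\item[(H)] A nonzero quotient of entire functions of order less than $1$ that has neither zeros nor poles in $\C\setminus\{0\}$ is of the form $cz^N$, with $c\neq0$ and $N\in\Z$.
\end{itemize}

Next we recall a special case of Kre\u{\i}n's uniqueness theorem for strings \cite[Chapter 6]{DM}, \cite[Theorem 1.1]{KW}. Let $\mu\neq0$ be a finite non-negative Borel measure on $[0,\infty)$ without atoms. For $\zeta>0$, the equation $v''=\zeta v\mu$ on $[0,\infty)$ has exactly one bounded solution with $v(0)=1$. The function $\zeta\mapsto-1/v'(0)$ is the characteristic function of the string, and it determines $\mu$.

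\begin{proposition}\label{pp4}
Let $\cM_1,\cM_2$ be media such that $m_1-cm_2$ is constant for some $c>0$. Then there is a Liouville transformation $\eta$ between them with $\eta'(0)=c$.
\end{proposition}
\begin{proof}
Fix a real $z_0>\max(-\lambda_{1,1},-\lambda_{2,1})$, and put $\vartheta_j=\psi_j(\cdot,z_0)$. Then $\vartheta_j>0$ on $[0,\ell_j)$. Indeed, if $\vartheta_j(x_0)=0$ with $x_0<\ell_j$, then $\vartheta_j\mathbf 1_{[x_0,\ell_j]}$ would have Rayleigh quotient $-z_0<\lambda_{j,1}$. With $c_1=1$ and $c_2=c$, define
$$Y_j(x)=\frac1{c_j}\int_0^x\vartheta_j^{-2}\dd x',\qquad L_j=Y_j(\ell_j-).$$
If $\beta_j\neq0$, then $\vartheta_j(\ell_j)>0$ and $L_j<\infty$. If $\beta_j=0$, then $\vartheta_j$ has a simple zero at $\ell_j$ and $L_j=\infty$. Let $\mu_j$ be the image of the measure $c_j\rho_j\vartheta_j^2\dd x$ under $Y_j$.

For $\zeta>0$, write $\psi_j=\psi_j(\cdot,z_0+\zeta)$ and define $v_j$ on $[0,L_j)$ by $v_j\circ Y_j=\psi_j/\vartheta_j$. Then
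$$v_j'\circ Y_j=c_j(\psi_j'\vartheta_j-\psi_j\vartheta_j'),\qquad v_j''=\zeta v_j\mu_j,\qquad v_j(0)=1.$$
At $L_j$, the function $v_j$ has a finite limit and $v_j'$ tends to $0$. If $L_j<\infty$, we extend $v_j$ by a constant. Thus $v_j$ is the bounded solution for the string $\mu_j$. Moreover,
$$v_j'(0)=-c_j\big(m_j(z_0+\zeta)-m_j(z_0)\big)$$
does not depend on $j$. Kre\u{\i}n's theorem gives $\mu_1=\mu_2$. Comparing the supports gives $L_1=L_2$, so $\beta_1=0$ if and only if $\beta_2=0$.

Set $\eta=Y_2^{-1}\circ Y_1:[0,\ell_1)\to[0,\ell_2)$. Then $\eta'=c\,(\vartheta_2\circ\eta)^2/\vartheta_1^2$. Hence $\eta'(0)=c$, $\eta\in W^{3,1}_{\rm loc}([0,\ell_1))$ and $\cL\vartheta_2=\vartheta_1/c$. The equality $\mu_1=\mu_2$ reads $\rho_1\vartheta_1^2=c\,\eta'\cdot(\rho_2\vartheta_2^2)\circ\eta$, which is the first relation in \eqref{Liou}. Now \eqref{conj} holds with $q_1$ replaced by $(\eta')^2q_2\circ\eta+\kappa''/\kappa$. Applying it to $\vartheta_2$ with $z=z_0$, and comparing with the equation for $\vartheta_1>0$, gives the second relation.

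It remains to examine the endpoint $\ell_1$. Choose a real solution $y_2$ of \eqref{ode} for $\cM_2$ and $z=z_0$ with $y_2(\ell_2)\neq0$, taking $y_2=\vartheta_2$ if $\beta_2\neq0$. Then $y_1=\cL y_2$ solves \eqref{ode} for $\cM_1$, so it extends to an element of $W^{2,1}(0,\ell_1)$. We have $y_1(\ell_1)\neq0$. This is clear if $\beta_2\neq0$. Otherwise it holds because $y_1$ is linearly independent of $\vartheta_1$, which vanishes at $\ell_1$.

Near $\ell_1$ we have $\kappa(0)\kappa=y_1/(y_2\circ\eta)$. So $\kappa$ has a finite positive limit at $\ell_1$, and $\eta\in C^1([0,\ell_1])$ with $\eta'>0$. The same formula then gives successively $\kappa\in C^1$, $\eta\in C^2$, $\kappa\in W^{2,1}$ and $\eta\in W^{3,1}$ up to the endpoint. Finally, $\cB_jv=0$ means that the Wronskian of $v$ and $\vartheta_j$ vanishes at $\ell_j$. Since $\cL$ multiplies Wronskians by $1/c$, the boundary conditions correspond.
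\end{proof}

\subsection{Proof of Theorem \ref{t1}}
We saw in Section \ref{sec:main} that equivalent systems have the same flux on $(T_0,\infty)$. Conversely, assume that $h_1=h_2$ on $S$. The argument has five steps.

\medskip\noindent{\it Step 1: The jump identity.}
Put $p=e^s$ and $\omega_j=e^{2\pi i\alpha_j}\neq1$. For a function $\Phi$ of $s$, write $\Phi^\pm(s)=\Phi(s\pm2\pi i)$ and $\Delta\Phi=\Phi^+-\Phi$. By \eqref{H},
$$H_j(e^s)=-M_j(s)G_j(s)+R_j(s),\qquad M_j(s)=m_j(e^{\alpha_js}),\quad G_j(s)=\hat g_j(e^s),$$
where $R_j$ collects the terms containing $a_j,b_j,f_j$. We have $M_j,R_j\in\cF_{\alpha_j/2}$ and $G_j^\pm=G_j$. Also $\Delta M_j\not\equiv0$, by \eqref{noninv}. Set $\sigma=\max(\alpha_1,\alpha_2)/2<1$. Proposition \ref{pp3} gives
\begin{equation}\label{jump}
G_1\,\Delta M_1-G_2\,\Delta M_2=B,\qquad B:=\Delta(R_1-R_2)\in\cF_\sigma.
\end{equation}
Shifting $s$ by $-2\pi i$ gives a second equation,
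$$G_1(\Delta M_1)^--G_2(\Delta M_2)^-=B^-.$$
If the determinant of this linear system for $(G_1,G_2)$ were not identically zero, Cramer's rule would give $G_1\in\cF_\sigma$. This contradicts Lemma \ref{l2}(i). Therefore
\begin{equation}\label{det}
\frac{\Delta M_1}{(\Delta M_1)^-}=\frac{\Delta M_2}{(\Delta M_2)^-}.
\end{equation}

\medskip\noindent{\it Step 2: Identification of the order.}
Adding $1$ to both sides of \eqref{det}, we find that
$$Z=\frac{M_j^+-M_j^-}{M_j-M_j^-}$$
does not depend on $j$. By \eqref{noninv}, $Z\equiv0$ if and only if $\omega_j^2=1$, that is, $\alpha_j\in\{\frac12,\frac32\}$. The hypothesis of the theorem thus implies that $Z\not\equiv0$ and that both $\omega_1$ and $\omega_2$ are non-real.

For large $k$, consider the point $s=(\log\lambda_{j,k}+i\pi)/\alpha_j$. There $M_j$ has a pole, whereas $M_j^\pm$ are holomorphic because $-\omega_j^{\pm1}\lambda_{j,k}\notin\R$. So $Z$ vanishes at all these points. Since $Z\in\cF_{\alpha_i/2}$ for $i=1,2$, Lemma \ref{l2}(ii) gives $\alpha_i\geq\alpha_j$ for all $i,j$. Hence $\alpha_1=\alpha_2=:\alpha$, and we write $\omega=e^{2\pi i\alpha}$.

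\medskip\noindent{\it Step 3: Proportionality of the jumps.}
Consider the meromorphic function
$$F(z)=\frac{m_1(\omega z)-m_1(z)}{m_2(\omega z)-m_2(z)},\qquad z\in\C.$$
Identity \eqref{det} says that $F(\omega z)=F(z)$. Replacing $z$ by $\omega^nz$ and summing over consecutive $n$, we obtain
\begin{equation}\label{orbit}
m_1(\omega^nz)-m_1(\omega^{n'}z)=F(z)\big(m_2(\omega^nz)-m_2(\omega^{n'}z)\big),\qquad n,n'\in\Z.
\end{equation}
Fix $z_*\neq0$. Since $\omega\notin\R$, the points $\omega^nz_*$ are either dense in a circle about $0$ or the vertices of a regular polygon with at least three sides. So we can choose $n,n'$ with
$$\Im(\omega^nz_*)>0>\Im(\omega^{n'}z_*).$$
Both differences in \eqref{orbit} are then holomorphic at $z_*$, and by \eqref{herg} they have positive imaginary part there. Hence $F$ has neither a zero nor a pole at $z_*$. By Lemma \ref{l1} and (H), $F(z)=cz^N$ with $c\neq0$.

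At $z=0$, the function $m_j(\omega z)-m_j(z)$ has a simple pole if $0$ is an eigenvalue of $A_j$. Otherwise it has a simple zero, because $m_j'(0)>0$. Thus $N\in\{0,\pm2\}$. The invariance of $F$ gives $\omega^N=1$, and $\omega^2\neq1$, so $N=0$. We have proved that
\begin{equation}\label{prop}
\alpha_1=\alpha_2,\qquad \Delta M_1=c\,\Delta M_2\quad\mbox{for a constant }c\neq0.
\end{equation}
The last two steps use only Step 1, \eqref{prop} and the following property, which holds because $\omega\notin\R$.
\begin{itemize}
\item[(P)] If $\lambda\neq0$ is an eigenvalue of $A_1$ or $A_2$, then $-\omega\lambda$ is a pole of neither $m_1$ nor $m_2$.
\end{itemize}

\medskip\noindent{\it Step 4: Identification of the medium and the excitation.}
By \eqref{prop}, the function $m_1-cm_2$ is invariant under $z\mapsto\omega z$. By (P), it has no pole outside $0$. A simple pole at $0$ is also incompatible with the invariance, since $\omega\neq1$. So $m_1-cm_2$ is entire, which means that $\lambda_{1,k}=\lambda_{2,k}$ and $w_{1,k}=cw_{2,k}$ for all $k$. In particular $c>0$, and \eqref{m} shows that $m_1-cm_2$ is constant. Proposition \ref{pp4} provides a Liouville transformation with $\eta'(0)=c$.

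Identity \eqref{jump} now gives $cG_1-G_2=B/\Delta M_2\in\cF_\sigma$. By Lemma \ref{l2}(i), $g_2=cg_1$.

\medskip\noindent{\it Step 5: Initial data and source.}
The difference $u_1-\cL u_2$ solves \eqref{eq1} in the medium $\cM_1$, with zero excitation and
$$a=a_1-\cL a_2,\qquad b=b_1-\cL b_2,\qquad f=f_1-\cL f_2.$$
Its flux vanishes on $S$. In this step, $\lambda_k$ and $\varphi_k$ refer to $A_1$, and $a_k,b_k,f_k$ denote the Fourier coefficients of $a,b,f$. The transform of the flux is
$$R=\sum_{k=1}^\infty\varphi_k'(0)\,\frac{p^{\alpha-1}a_k+p^{\alpha-2}b_k+p^{-1}f_k}{p^\alpha+\lambda_k},\qquad p=e^s.$$
Apply Proposition \ref{pp3} to this system and the one with zero data. It shows that $R$ is $2\pi i$-periodic in $s$ and holomorphic at $p=0$.

Let $\lambda_k\neq0$ and $e^{\alpha s}=-\lambda_k$. By (P), $R$ is holomorphic at $s+2\pi i$, and hence at $s$. So the $k$th numerator vanishes at $s$:
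$$e^s(f_k-\lambda_ka_k)=\lambda_kb_k.$$
If $\alpha<1$, then $b_k=0$ by convention. If $\alpha>1$, the same equation holds at $s+2\pi i/\alpha$, where $e^s$ takes a different value. In both cases $b_k=0$ and $f_k=\lambda_ka_k$. It follows that $a\in D(A_1)$ and
$$R=p^{-1}a'(0)+\varphi_{k_0}'(0)\big(p^{-2}b_{k_0}+p^{-1-\alpha}f_{k_0}\big),$$
where the last term is present only if $\lambda_{k_0}=0$ for some $k_0$. The three exponents are negative and distinct, so their coefficients vanish. Thus $b=0$, $A_1a=f$ and $a'(0)=0$, and the two systems are equivalent. \qed

\subsection{Proof of Theorem \ref{t2}}
\noindent{\it Proof of part {\rm(i)}.}
We apply differential operators of infinite order to a very smooth bump function, a device familiar from the control of the heat equation (cf.\ \cite{FR}). The bump is the classical infinite convolution \cite[Theorem 1.3.5]{Hor}. Let $\varepsilon_n=c_0n^{-5/4}$, with $c_0$ chosen so that $\sum_{n\geq1}\varepsilon_n=T_0$, and define the entire function
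$$\xi(p)=\prod_{n=1}^\infty\frac{1-e^{-\varepsilon_np}}{\varepsilon_np},\qquad\xi(0)=1.$$
The $n$th factor is bounded by $e^{\varepsilon_n(\Re p)_-}\min\big(1,2/(\varepsilon_n|p|)\big)$. For some $\delta>0$, at least $\delta|p|^{4/5}-1$ indices satisfy $\varepsilon_n|p|\geq2e$. Hence
$$|\xi(p)|\leq C\exp\big(T_0(\Re p)_--\delta|p|^{4/5}\big).$$
Let $\mathcal R$ be the ring of entire functions with real Taylor coefficients that are bounded by $Ce^{C|p|^{3/4}}$ for some $C$. For each $\Theta\in\mathcal R$, the Paley--Wiener theorem shows that $\Theta\xi$ is the Laplace transform of a real smooth function supported in $[0,T_0]$.

Multiply the numerator and the denominator of $m_j(z)=-\chi_j'(0,z)/\chi_j(0,z)$ by $\chi_j(0,-z)$. Splitting the numerator into even and odd parts, we get
$$m_j(z)=\frac{E_j(z^2)+zO_j(z^2)}{D_j(z^2)}.$$
By \eqref{growth}, $E_j,O_j,D_j$ are real entire functions bounded by $Ce^{C|y|^{1/4}}$, $y\in\C$. We have $D_j\not\equiv0$, and $O_j\not\equiv0$ by \eqref{noninv}. For $z=p^{\alpha_j}$, we have $z^2\in\{p,p^3\}$ and $z/p^{1/2}\in\{1,p\}$. Consequently,
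$$m_j(p^{\alpha_j})=\frac{e_j(p)+p^{1/2}o_j(p)}{d_j(p)},\qquad e_j,o_j,d_j\in\mathcal R,\quad o_j,d_j\not\equiv0.$$
Define $g_1$ and $g_2$ by
$$\hat g_1=d_1o_2\,\xi,\qquad\hat g_2=d_2o_1\,\xi.$$
They are nonzero, real, smooth and supported in $[0,T_0]$. In \eqref{H}, both systems have the same term containing $p^{1/2}$, namely $-p^{1/2}o_1o_2\xi$. Therefore
$$H_1-H_2=(e_2o_1-e_1o_2)\,\xi,$$
so $h_1-h_2$ is supported in $[0,T_0]$. Since $o_1o_2\xi\not\equiv0$, the function $H_1(e^s)$ is not $2\pi i$-periodic. By Proposition \ref{pp3}, $h_1$ does not vanish identically on $(T_0,\infty)$.

\medskip\noindent{\it Proof of part {\rm(ii)}.}
Let $h_1=h_2$ on $S$. Step 1 above is valid for all orders. Now $\omega_1=\omega_2=-1$, and (P) holds because the spectra are non-negative. By Steps 4 and 5, it suffices to prove \eqref{prop}. From \eqref{m},
\begin{equation}\label{n}
\Delta M_j(s)=-2z\,n_j(z^2),\qquad z=e^{\alpha_js},\qquad n_j(y)=\sum_{k=1}^\infty\frac{w_{j,k}}{\lambda_{j,k}^2-y}.
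\end{equation}

Under (A), identity \eqref{jump} reads $G_1(\Delta M_1-\Delta M_2)=B$. Since $G_1\notin\cF_\sigma$, we get $\Delta M_1=\Delta M_2$. Under (B), we have $B=0$, so $\Delta M_1/\Delta M_2=G_2/G_1$, and $G_1,G_2$ have no real zeros. In both cases $\Delta M_1$ and $\Delta M_2$ have the same real poles. By \eqref{n}, these include $\alpha_j^{-1}\log\lambda_{j,k}$ for $j=1,2$ and large $k$. Lemma \ref{l2}(ii) yields $\alpha_1=\alpha_2$. This proves \eqref{prop} under (A).

Under (B), we have shown that $n_1/n_2$ has neither zeros nor poles on $(0,\infty)$. Outside $[0,\infty)$, each $n_j$ is holomorphic and nonzero: it is positive on $(-\infty,0)$ and non-real off the real axis. Applying (H) to the even function $n_1(z^2)/n_2(z^2)$, we get $n_1(y)=cy^Nn_2(y)$ with $c\neq0$ and $N\in\Z$. As $r\to\infty$, we have $n_j(-r)\to0$, while $rn_j(-r)$ is positive and non-decreasing. This forces $N=0$, and \eqref{prop} follows. \qed

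\subsection{Proof of Corollary \ref{c1}}
The two systems are equivalent and $v_0=0$. So it suffices to prove that $\eta(x)=x$.

In case (a), let $\rho$ be the common extension of $\rho_1$ and $\rho_2$ to the longer interval. By \eqref{Liou},
$$\int_0^x\sqrt\rho\dd x'=\int_0^{\eta(x)}\sqrt\rho\dd x',$$
and hence $\eta(x)=x$.

In case (b), \eqref{Liou} shows that $\eta'$ takes only countably many values outside a null set. Being absolutely continuous, $\eta'$ maps this null set to a null set. Its range is therefore an interval of measure zero, so $\eta(x)=cx$. Then $\ell_2=c\ell_1$ and $g_2=cg_1$, and either normalization gives $c=1$.

In case (c), we have $\eta'(0)=1$. Let $q\geq0$ be the common extension of $q_1$ and $q_2$, and let $y''=qy$ with $y(0)=0$ and $y'(0)=1$. Then $y$ and $y'$ are positive for $x>0$. By \eqref{conj}, $y=\cL y=\kappa\cdot(y\circ\eta)$ on $[0,\ell_1]$. The correspondence of the Neumann conditions gives $\kappa'(\ell_1)=0$, and hence $(yy')(\ell_1)=(yy')(\ell_2)$. Since $(yy')'=(y')^2+qy^2>0$, we get $\ell_1=\ell_2=:\ell$. Integrating $\eta'/(y\circ\eta)^2=1/y^2$ over $(x,\ell)$ gives
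$$\int_{\eta(x)}^\ell y^{-2}\dd x'=\int_x^\ell y^{-2}\dd x',$$
so $\eta(x)=x$. \qed

\section{Examples and discussions}\label{sec:ex}
In the following examples, $a=b=f=0$.

\begin{example}[A smooth density is not determined]\label{ex1}
The map $\eta(x)=2x/(2+x)$ has $\kappa(x)=1+x/2$. It is a Liouville transformation between
$$\cM_1=\big(2,(1+x/2)^{-4},0,0\big)\quad\mbox{and}\quad\cM_2=(1,1,0,0).$$
For every $\alpha$ and every common excitation $g$, we have $h_1=h_2+g/2$. So the fluxes agree after $T_0$, although both potentials vanish and the lengths and densities differ. Thus the restriction on $\rho$ in Corollary \ref{c1}(b), and in \cite[Theorem 2.1]{CJKSZZ}, cannot simply be dropped.
\end{example}

\begin{example}[Finitely many samples never suffice]\label{ex2}
Fix $\alpha$, $g$ and $t_1,\ldots,t_N>T_0$. For a unit vector $\tau\in\R^{N+1}$, consider the medium $(1,1,q_\tau,0)$ with
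$$q_\tau(x)=1+\frac1{N+1}\sum_{n=1}^{N+1}\tau_n\cos(n\pi x)\in[0,2].$$
Its eigenvalues are at least $\pi^2$, so \eqref{contour} holds without residues and with a contour independent of $\tau$. On this contour, $m(p^\alpha)$ is continuous in $\tau$. By Lemma \ref{l1}, it is bounded by $C(1+|p|^\alpha)$ uniformly in $\tau$. Hence $\tau\mapsto(h(t_1),\ldots,h(t_N))$ is continuous. By the Borsuk--Ulam theorem, there is $\tau$ for which the distinct potentials $q_\tau$ and $q_{-\tau}$ give the same samples. As the densities coincide, the two systems are not equivalent.
\end{example}

\begin{example}[The condition $A_j\geq0$ in Theorem \ref{t2}(ii)(A)]\label{ex3}
The medium $\cM_1=(\pi,1,0,0)$ has $\lambda_k=k^2$ and $w_k=2k^2/\pi$. Gel'fand--Levitan theory \cite[Section 1.5]{FY} provides a medium $\cM_2=(\pi,1,q_2,0)$ with the same pairs $(\lambda_k,w_k)$, except that $\lambda_1=1$ is replaced by $-1$. By \eqref{m}, there is a constant $d$ such that
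$$m_1(z)-m_2(z)=d+\frac{2w_1}{z^2-1}.$$
Take $\alpha=\frac12$ and a common excitation $g\not\equiv0$ with $\hat g(1)=0$. Then
$$h_2(t)-h_1(t)=d\,g(t)+2w_1\int_0^te^{t-s}g(s)\dd s,$$
which vanishes for $t>T_0$. So at this order even a known excitation may fail to determine an indefinite potential. By Theorem \ref{t1}, this cannot happen when $2\alpha\notin\Z$.
\end{example}

\begin{example}[The classical order]\label{ex4}
Formula \eqref{H} remains valid for $\alpha=1$. Given any medium, choose $\hat g(p)=\chi(0,p)\xi(p)$, with $\xi$ as in the proof of Theorem \ref{t2}(i). Then $H(p)=\chi'(0,p)\xi(p)$, and the flux vanishes on $(T_0,\infty)$.
\end{example}

Together with Theorems \ref{t1} and \ref{t2}, the last example settles the whole range $0<\alpha<2$. The flux observed after an arbitrary unknown nonzero excitation determines the system up to equivalence if and only if $2\alpha$ is not an integer.

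\end{document}
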